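# Optimal Trade-Offs Between Budget and Dilation for Non-Uniform $k$-Center

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the Non-Uniform $k$-Center problem (NUkC), a metric space has to be covered by balls of prescribed radii. An $(\alpha,\beta)$-approximation may use $\alpha$ times as many balls and dilate them by $\beta$. Blauth, Nöbel, and Zenklusen reached the optimal budget factor, which is $2$ for NUkC and $1+\varepsilon$ for its smooth version, with dilation $15+\varepsilon$. Blauth and Prüßner lowered the dilation to $8+\varepsilon$ with a randomized algorithm, and asked whether $2+\varepsilon$ is possible.

We give a deterministic $(1+\varepsilon,3)$-approximation for the smooth version and a randomized $\big(2,\frac{1+\sqrt{17}}{2}+\varepsilon\big)$-approximation for NUkC. Both rest on a new LP rounding procedure that does not pass through trees. We also answer the question of Blauth and Prüßner negatively: unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best dilation for budget factor $\alpha$ is $2+\Theta(1/\alpha)$. If the Small-Set Expansion Hypothesis holds as well, then $\frac{1+\sqrt{17}}{2}\approx 2.562$ is the exact dilation threshold for the smooth version with budget factors below $2$.

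# 1 Introduction

The $k$-center problem asks to cover a metric space by $k$ balls whose common radius is as small as possible. Its approximability is well understood: a factor of $2$ can be achieved, and any smaller factor is NP-hard [10]. Chakrabarty, Goyal, and Krishnaswamy [5] introduced the *Non-Uniform $k$-Center* problem (NUkC), in which the balls have different sizes.

An instance consists of a metric space $(V,d)$ on $n$ points, radii $r_1\ge\dots\ge r_L\ge0$, and budgets $k_1,\dots,k_L\in\mathbb Z_{\ge0}$. A *ball* of *level* $\ell$ is a pair $(v,\ell)\in V\times[L]$, which we also view as the set of points within distance $r_\ell$ of $v$. Its *$\beta$-dilation* is the set of points within distance $\beta r_\ell$ of $v$. A set $C$ of balls *$\beta$-covers* the union of their $\beta$-dilations. We write $C_\ell$ and $C_{\le\ell}$ for the balls in $C$ of level $\ell$ and of level at most $\ell$, and set $k_{\le\ell}:=k_1+\dots+k_\ell$.

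The set $C$ is *$(\alpha,\beta)$-feasible* if it $\beta$-covers $V$ and $|C_\ell|\le\alpha k_\ell$ for all $\ell$. In *smooth* NUkC (SNUkC), introduced in [3], the budgets may be fractional and one only requires $|C_{\le\ell}|\le\alpha k_{\le\ell}$. An *$(\alpha,\beta)$-approximation* is a polynomial-time algorithm that finds an $(\alpha,\beta)$-feasible solution whenever a $(1,1)$-feasible one exists. A randomized algorithm has to do so with probability at least $1/2$. The optimal dilation is one of $O(n^2L)$ values, so this agrees with the usual notion of approximation. An $(\alpha,\beta)$-approximation for SNUkC yields a $(\lceil\alpha\rceil,\beta)$-approximation for NUkC [3, Observation 6.1].

Unless $\mathrm P=\mathrm{NP}$, NUkC has no $(\alpha,O(1))$-approximation with $\alpha<2$ [5]. Blauth, Nöbel, and Zenklusen [3] settled the approximability of the closely related fire containment problem on trees. They extended their method to a $(1+\varepsilon,15+\varepsilon)$-approximation for SNUkC, and hence a $(2,15+\varepsilon)$-approximation for NUkC. This is optimal in the budget factor, but not in the dilation.

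Very recently, Blauth and Prüßner [4] obtained a randomized $(1+\varepsilon,8+\varepsilon)$-approximation for SNUkC. They also showed that dilation $2+O(\log\alpha/\alpha)$ is possible with budget factor $\alpha$. The only lower bound on the dilation in this regime was the factor $2$ inherited from $k$-center. This leaves the following questions, the first of which was posed in [4].

- Is there a $(1+\varepsilon,2+\varepsilon)$-approximation for SNUkC?
- How does the best possible dilation depend on the budget factor?

## 1.1 Our results

Our first result lowers the dilation to $3$, without randomization.

**Theorem 1.1.** *For every $\varepsilon>0$, there is a deterministic $(1+\varepsilon,3)$-approximation for SNUkC. Hence, there is a deterministic $(2,3)$-approximation for NUkC.*

The theorem also holds for the *supplier* version, where centers must be chosen from a given set of facilities and only a given set of clients must be covered. There, the guarantee $(2,3)$ is optimal in both parameters unless $\mathrm P=\mathrm{NP}$. The budget factor is optimal by [5]. For the dilation, encode Set Cover by client–facility distances $1$ and $3$. An $(O(1),3-\varepsilon)$-approximation would then approximate Set Cover within a constant.

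For NUkC itself, we can go below $3$. For an integer $a\ge1$, let $\beta_a\in(2,3]$ be the solution of
$$\beta^{a-1}(\beta-1)=2^a .$$
Thus $\beta_1=3$ and $\beta_2=\frac{1+\sqrt{17}}2$. For $a\ge2$, we have $(\beta_a/2)^{a-1}<2$, and hence $\beta_a<2+\frac2{a-1}$.

**Theorem 1.2.** *For every integer $a\ge2$ and every $\varepsilon>0$, there are $\delta>0$ and a randomized $(a-\delta,\beta_a+\varepsilon)$-approximation for SNUkC. In particular, there is a randomized $\big(2,\frac{1+\sqrt{17}}2+\varepsilon\big)$-approximation for NUkC.*

The table compares the dilations for SNUkC with the best previous ones.

| Budget factor | $1+\varepsilon$ | $2+\varepsilon$ | $3+\varepsilon$ | $4+\varepsilon$ | $\alpha\to\infty$ |
|---|---|---|---|---|---|
| Blauth and Prüßner [4] | $8+\varepsilon$ | $5.197$ | $4.234$ | $3.739$ | $2+O(\log\alpha/\alpha)$ |
| This paper | $3$ | $2.562$ | $2.395$ | $2.306$ | $2+O(1/\alpha)$ |

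We now turn to lower bounds. Call a pair of constants $(\alpha,\beta)$ *hard* if it is NP-hard to distinguish $(1,1)$-feasible NUkC instances from instances that have no $(\alpha,\beta)$-feasible solution, even in the smooth sense. Such a lower bound applies to both NUkC and SNUkC.

**Theorem 1.3.** *For every $\alpha\ge1$, the pair $\big(\alpha,2+\frac1{8\alpha}\big)$ is hard. Moreover, $(1+\varepsilon_0,2.33)$ is hard for some $\varepsilon_0>0$.*

Thus, unless $\mathrm P=\mathrm{NP}$, the first question has a negative answer, and there is no $(O(1),2)$-approximation either. We get stronger bounds from the Small-Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer [14].

**Theorem 1.4.** *Assume SSEH, and let $t\ge2$ be an integer. Then $(\alpha,\beta)$ is hard whenever $\alpha<t$ and $\beta^t<2^{t-2}(\beta+4)$.*

For $t=2$, the last condition reads $\beta<\beta_2$. Our bounds therefore match in two regimes.

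**Corollary 1.5.** *Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and let $\beta^*(\alpha)$ be the infimum of all $\beta$ for which SNUkC has a randomized $(\alpha,\beta)$-approximation. Then $\beta^*(\alpha)=2+\Theta(1/\alpha)$ on the whole range $\alpha>1$. If SSEH holds as well, then*
$$\inf_{\alpha<2}\beta^*(\alpha)=\frac{1+\sqrt{17}}2 .$$

We do not determine $\beta^*(\alpha)$ for each individual $\alpha$. Under the assumptions of the corollary, it lies in $[\beta_2,3]$ for $1<\alpha<2$, and in $[2.33,\beta_2]$ for $\alpha=2$.

## 1.2 Further related work

For a constant number of radii, no budget violation is needed. Constant-factor approximations were found for two [5], three [12], and four radii [11]. As reported in [4], Inamdar, Lochet, and Panolan recently extended this to any fixed number.

We use several ideas from earlier work. The scheme of compressing the instance, guessing the large balls, and rounding an LP for the small ones goes back to [1, 5, 3]. Guiding the guesses by a dual solution is due to Blauth and Prüßner [4], as is the randomized procedure in Section 4.1. Our deterministic procedure combines their dual solution with a greedy choice of heavy balls in the style of Charikar, Khuller, Mount, and Narasimhan [6]. The potential in our rounding procedure is a barrier function in the spirit of Batson, Spielman, and Srivastava [2].

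## 1.3 Organization of the paper

Section 2 states the three ingredients of our algorithms and derives Theorems 1.1 and 1.2 from them. Section 3 presents the rounding procedure, and Section 4 the guessing procedures. Section 5 proves the lower bounds. Section 6 contains the proof of the compression lemma.

# 2 High-level outline of our approach

Throughout Sections 2, 4, and 6, $\varepsilon\in(0,1)$ is a fixed rational number.

## 2.1 Compression

We call an instance *$\varepsilon$-compressed* if its budgets are positive integers, $k_{\le L}\le2n$, and $k_{\le\ell+1}\ge(1+\varepsilon)k_{\le\ell}$ for all $\ell<L$. Such an instance has $L=O_\varepsilon(\log n)$ levels. The following variant of the compression in [3] loses nothing in the dilation. (See Section 6 for the proof.)

**Lemma 2.1.** *From a $(1,1)$-feasible SNUkC instance, we can efficiently compute an $\varepsilon$-compressed instance on the same metric space such that*

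- *the new instance has a set $\mathrm{OPT}$ of balls that $1$-covers $V$ and respects the budget of every single level, and*
- *each $(\alpha,\beta)$-feasible SNUkC solution of the new instance can be efficiently turned into a $((1+\varepsilon)\alpha,\beta)$-feasible solution of the original one.*

## 2.2 Rounding fractional covers

A *fractional cover* of $U\subseteq V$ is a vector $x\in[0,1]^{V\times[L]}$ such that, for each $u\in U$, the balls containing $u$ have total weight at least $1$. Let $x(\ell)$ and $x({\le}\ell)$ be the total weight on level $\ell$ and on the first $\ell$ levels.

We call $(\alpha,\beta)$ *roundable* if there are a constant $c_0$ and a deterministic polynomial-time algorithm that turns any fractional cover $x$ of any set $U$ into a set $C$ of balls that $\beta$-covers $U$ and satisfies
$$|C_{\le\ell}|\le\alpha\,x({\le}\ell)+c_0L\qquad\forall\ell\in[L].$$

The rounding in [3, 4, 5] maps $x$ to a tree, which costs a factor of $8$ in the dilation when the budget factor is close to $1$. Our main technical result avoids this step.

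**Theorem 2.2.** *The pair $(1+\varepsilon,3)$ is roundable. Moreover, for each integer $a\ge2$, there is a $\delta\in(0,1)$ such that $(a-\delta,\beta_a+\varepsilon)$ is roundable.*

It matters that the additive error is linear in $L$, because it enters the exponent of the running time below.

## 2.3 Guessing the large balls

The additive error is harmless once the cumulative budget exceeds $c_0L/\varepsilon$. The balls on earlier levels are guessed. Given $h\in\{0,\dots,L\}$, we call $A\subseteq V\times[h]$ *$\beta$-good* if

- $|A_\ell|\le k_\ell$ for all $\ell\le h$, and
- the points not $\beta$-covered by $A$ have a fractional cover $x$ with $x({\le}h)=0$ and $x(\ell)\le(1+\varepsilon)k_\ell$ for all $\ell>h$.

This property can be tested by linear programming.

**Theorem 2.3.** *For an instance produced by Lemma 2.1 and any $h$, we can, in time $2^{O_\varepsilon(k_{\le h})}$ times a polynomial,*

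1. *find a $2$-good set with probability at least $1/2$, and*
2. *find a $3$-good set deterministically.*

The first part is essentially from [4], and we include its short proof for completeness. The second part is new.

*Proof of Theorems 1.1 and 1.2.* Let $(\alpha,\beta)$ be a roundable pair from Theorem 2.2, with constant $c_0$. With this pair fixed, we choose $\varepsilon$ anew and compress the instance. Let $h\in\{0,\dots,L\}$ be maximal with $k_{\le h}\le c_0L/\varepsilon$. Then $k_{\le h}=O_\varepsilon(\log n)$, so Theorem 2.3 runs in polynomial time.

For Theorem 1.1, we compute a $3$-good set $A$, and for Theorem 1.2 a $2$-good one. We round the corresponding fractional cover in the instance formed by the levels after $h$, and obtain a set $C$. Then $A\cup C$ $\beta$-covers $V$ and respects the budgets of the first $h$ levels. For $\ell>h$, we have $c_0L<\varepsilon k_{\le\ell}$, and so
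$$|(A\cup C)_{\le\ell}|\le k_{\le h}+\alpha(1+\varepsilon)(k_{\le\ell}-k_{\le h})+\varepsilon k_{\le\ell}\le(1+2\varepsilon)\alpha\,k_{\le\ell}.$$
Lemma 2.1 now gives a $((1+\varepsilon)(1+2\varepsilon)\alpha,\beta)$-feasible solution of the original instance. Both theorems follow by taking $\varepsilon$ small enough. □

For the supplier version of Theorem 1.1, we only admit balls centered at facilities, and view them as sets of clients. The proof is unchanged. It uses the metric only through the following fact: the $3$-dilation of a ball contains every ball of at most the same radius that intersects it.

# 3 Rounding fractional solutions (Theorem 2.2)

## 3.1 The rounding procedure

Fix an integer $a\ge1$ and a rational $\beta\in[\beta_a,3]$, and set $\gamma:=\frac{\beta-1}2$. By the triangle inequality, there are two ways to dispose of balls of a fractional cover.

- The $\beta$-dilation of $(u,j)$ contains every ball of radius at most $\beta r_j/2$ that contains $u$.
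- The $\beta$-dilation of a ball $c$ of level $j$ contains every ball of radius at most $\gamma r_j$ that intersects $c$. We denote the set of these balls by $N(c)$.

The procedure goes through the balls from large to small. It opens a ball $c$ if deleting $N(c)$ frees enough weight. Otherwise, it takes a little weight from $c$ and compensates by scaling up $N(c)$.

There are three rational parameters. These are a constant threshold $\eta\in(0,\frac12)$, a scaling factor $\alpha_0\in[1,a+1]$, and a step size $\mu\le\min\{\eta,\frac1{nL}\}$ whose inverse is a polynomially bounded integer.

We maintain weights $z$, initially $z=\alpha_0x$, and for each level a *payment* $p_\ell$, initially $0$. To *pay* an amount from a ball of level $\ell$ means to subtract it from the weight of the ball and add it to $p_\ell$. The *slack* of level $\ell$ is
$$s_\ell:=(1+\eta)\alpha_0x(\ell)-p_\ell-z(\ell).$$
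Levels with $x(\ell)=0$ never carry weight, and we omit them from all sums and products.

---

**Algorithm 1:** ROUND$(U,x)$

Start with $C=\emptyset$. While $z\ne0$, perform the first applicable step. Then return $C$.

1. **Point step** (only if $a\ge2$). Suppose that, for some $u\in U$ and $j\in[L]$, the balls containing $u$ of level at most $j$ and radius at most $\beta r_j/2$ have total weight at least $1$. Add $(u,j)$ to $C$, and pay the entire weight of these balls.

Otherwise, let $c$ be a ball of positive weight whose level is smallest, and set
$$g:=\sum_\ell\frac1{s_\ell}\sum_{b\in N(c)_\ell}z_b .$$

2. **Ball step** (if $g\ge\eta$). Add $c$ to $C$, and set the weights of $c$ and of all balls in $N(c)$ to zero.
3. **Transfer step** (if $g<\eta$). Pay $\min\{\mu,z_c\}$ from $c$. Then multiply the weights of all balls in $N(c)$ by $1+\mu$.

---

The *level* of a step is $j$ for a point step, and the level of $c$ otherwise. We will use two immediate properties. First, a weight that is zero stays zero. Second, a ball whose weight is removed in a point step or a ball step is $\beta$-covered by $C$.

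## 3.2 Bounding the number of balls

**Lemma 3.1.** *All slacks stay positive, and Algorithm 1 runs in polynomial time. Its output satisfies*
$$|C_{\le\ell}|\le\frac{(1+\eta)^2}{1-\eta}\,\alpha_0\,x({\le}\ell)+O_\eta(L)\qquad\forall\ell\in[L].$$

*Proof.* Consider the potential
$$\Phi:=\prod_i\frac{s_i}{(1+\eta)\alpha_0x(i)} .$$
Initially, $\Phi\ge(\eta/2)^L$. Let $g_i$ be the summand of $g$ that belongs to level $i$. The three steps act as follows.

- A point step changes no slack.
- A ball step multiplies each $s_i$ by at least $1+g_i$. Hence, it multiplies $\Phi$ by at least $1+g\ge1+\eta$.
- A transfer step multiplies each $s_i$ by at least $1-\mu g_i>0$. Hence, it multiplies $\Phi$ by at least $1-\mu g\ge1-\mu\eta$.

Thus the slacks stay positive, and $\Phi\le1$ throughout.

Fix $\ell$. Let $p'$ and $p''$ be the total amounts paid from balls of level at most $\ell$ in point steps and in transfer steps, respectively. As the slacks are positive,
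$$p'+p''\le(1+\eta)\alpha_0\,x({\le}\ell).\tag{1}$$
There are at most $p'$ point steps of level at most $\ell$. Let $B$ and $T$ be the numbers of ball steps and transfer steps of level at most $\ell$. A transfer step either pays $\mu$ or sets a weight to zero. Therefore, $\mu T\le p''+\mu nL\le p''+1$.

The smallest level of positive weight never decreases. So these $B+T$ steps precede all other ball steps and transfer steps. Evaluating $\Phi$ after the last of them gives
$$(1+\eta)^B(1-\mu\eta)^T\le(2/\eta)^L .$$
We take logarithms and use $\ln(1+\eta)\ge\frac\eta{1+\eta}$ and $-\ln(1-\mu\eta)\le\frac{\mu\eta}{1-\eta}$. This yields
$$B\le\frac{1+\eta}{1-\eta}(p''+1)+\frac{1+\eta}\eta\,L\ln\frac2\eta .$$
Since $|C_{\le\ell}|\le p'+B$, the claimed bound follows from (1).

For $\ell=L$, these estimates show that there are polynomially many steps. Each step multiplies a common denominator of the weights and payments by at most $1/\mu$, so all numbers have polynomial size. □

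## 3.3 Showing that all points are covered

**Lemma 3.2.** *If $a=1$, $\beta=3$, and $\alpha_0=1+\mu$, then $C$ $3$-covers $U$.*

*Proof.* Suppose that $u\in U$ is never $3$-covered. Let $W$ be the current weight of the balls containing $u$. Initially, $W\ge1+\mu$. The value $W$ can only decrease in a transfer step with $u\in c$. As $\gamma=1$, all balls of positive weight that contain $u$ then lie in $N(c)$. So the new value is at least $(W-\mu)(1+\mu)\ge1+\mu$. This contradicts that the algorithm ends with $z=0$. □

For $a\ge2$, a transfer step does not scale the balls whose radius is close to that of $c$. However, point steps keep their weight at any point below $a-1$. A point of total weight $a$ thus has more than one unit of weight that is scaled, which makes up for the loss. This explains the budget factor $a$.

To obtain budget factor $2$ for NUkC, we need to get strictly below $a$. This is possible when there are few radii of each order of magnitude.

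**Lemma 3.3.** *Let $a\ge2$ and $\beta<3$. Assume that the radii are positive and distinct, and that each interval $[\gamma r,r]$ contains at most $D$ of them. If $\mu\le\frac1{128D}$ and $\alpha_0=a-\frac1{64D}$, then $C$ $\beta$-covers $U$.*

*Proof.* Suppose that $u\in U$ is never $\beta$-covered. Then a ball containing $u$ loses weight only when it is the ball $c$ of a transfer step.

For a level $i$, let $f(i)$ be the number of levels $j$ with $r_i\le\gamma r_j$. These are the levels $1,\dots,f(i)$, and $f(i)<i$ because $\gamma<1$. We say that level $i$ *freezes* at the first moment when the levels $1,\dots,f(i)$ carry no weight. Afterwards, its weights are never scaled again.

Let $m_i$ be the weight of the level-$i$ balls containing $u$ when level $i$ freezes, and let $M_j:=m_1+\dots+m_j$. We derive two inequalities for these numbers and show that they are incompatible.

**Growth of the weights.** For each $j$, there are at least $m_j/\mu$ transfer steps of level $j$ with $u\in c$. If $j\le f(i)$, each of them happens before level $i$ freezes, and multiplies the weights of all level-$i$ balls containing $u$ by $1+\mu$. None of these weights decreases before level $i$ freezes.

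Set $\omega:=\ln(1+\mu)/\mu$, which lies in $[\frac1{1+\mu},1]$. It follows that the initial weight of the level-$i$ balls containing $u$ is at most $m_ie^{-\omega M_{f(i)}}$. Summing over $i$ gives
$$\alpha_0\le\sum_im_i\,e^{-\omega M_{f(i)}} .\tag{2}$$

**Weight on similar radii.** Let $m_j>0$, and consider the moment just before the first transfer step of level $j$. Every level $i\ge j$ with $r_i>\gamma r_j$ is frozen and has not yet had a transfer step. So its balls containing $u$ have weight exactly $m_i$.

Since $\beta\ge\beta_a$, we have $(2/\beta)^{a-1}\le\gamma$. Hence, these levels split into $a-1$ groups, in each of which the radii differ by a factor of at most $\beta/2$. Each group has weight less than $1$ at $u$. Otherwise, a point step would apply to $u$ and the last level of the group. Adding the levels before $j$, we get
$$\sum_{i:\,r_i>\gamma r_j}m_i\le M_{j-1}+a-1\qquad\text{whenever }m_j>0.\tag{3}$$

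**Combining the inequalities.** Let $X$ be exponentially distributed with rate $\omega$, and define
$$G(X):=\sum_{i:\,M_{f(i)}\le X}m_i .$$
Then (2) says that $\alpha_0\le\mathbb E[G(X)]$. In particular, $M_L\ge\alpha_0>\frac12$.

If $X\ge M_L$, then $G(X)\le X$. Otherwise, let $j=j(X)$ be the level with $M_{j-1}\le X<M_j$. Every $i$ counted in $G(X)$ has $f(i)<j$, that is, $r_i>\gamma r_j$. So (3) gives
$$G(X)\le\sum_{i:\,r_i>\gamma r_j}m_i\le M_{j-1}+a-1 .\tag{4}$$
In both cases, $\Delta(X):=X+a-1-G(X)$ is nonnegative.

We claim that $\Delta\ge\frac1{4D}$ on a subset of $[0,\frac12)$ of length at least $\frac14$. Let $j^*:=j(\frac12)$, let $X<\frac12$, and let $j:=j(X)\le j^*$.

- If $r_{j^*}\le\gamma r_j$, then the sum in (4) is at most $M_{j^*-1}\le\frac12$. Hence, $\Delta(X)\ge\frac12$.
- Otherwise, $r_j\in[r_{j^*},r_{j^*}/\gamma]$, which leaves at most $D$ possibilities for $j$. By (4), we have $\Delta(X)\ge X-M_{j-1}$. For each such $j$, this is at least $\frac1{4D}$ outside an interval of length $\frac1{4D}$.

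This proves the claim. The density of $X$ is at least $\omega e^{-1/2}\ge\frac12$ on $[0,\frac12)$, so $\mathbb E[\Delta(X)]\ge\frac1{32D}$. Since $\mathbb E[X]=1/\omega\le1+\mu$, we conclude that
$$\alpha_0\le\mathbb E[G(X)]\le a+\mu-\frac1{32D}<a-\frac1{64D},$$
a contradiction. □

*Proof of Theorem 2.2.* The first statement follows from Lemmas 3.1 and 3.2 by taking $\eta$ small enough.

For the second, choose rationals $\beta\in[\beta_a,3)$ and $\sigma>1$ with $\sigma\beta\le\beta_a+\varepsilon$. Let $r_0$ be a quarter of the smallest positive distance. Round each radius up to the next number of the form $r_0\sigma^i$ with $i\in\mathbb Z_{\ge0}$. Merge levels of equal radius, adding up their weights and capping the weight of each ball at $1$.

As $\gamma>\frac12$, Lemma 3.3 applies with $D=1+\lfloor\log_\sigma2\rfloor$. This number does not depend on $\eta$. So for small enough $\eta$, the factor in Lemma 3.1 is at most $a-\frac1{128D}$.

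Finally, assign each ball of $C$ to the last original level that was merged into its level. This preserves the bounds on all prefixes. A radius larger than $r_0$ was increased by a factor of at most $\sigma$. Any other radius became $r_0$, and the $\beta$-dilation of a ball of this radius is a single point. Thus the result $\sigma\beta$-covers $U$ with respect to the original radii. □

# 4 LP-guided guessing (Theorem 2.3)

Both procedures build $A$ step by step. Let $U$ be the set of points not $\beta$-covered by the current set $A$, where $\beta=2$ in Section 4.1 and $\beta=3$ in Section 4.2. A ball of $\mathrm{OPT}_{\le h}$ is *alive* if it intersects $U$.

**Lemma 4.1** ([4])**.** *If $A$ respects the budgets but is not $\beta$-good, then we can efficiently compute a probability distribution $y$ on $U$ under which the union of the alive balls has mass at least $\varepsilon/2$.*

*Proof.* The required fractional cover does not exist, and its upper bounds $x_b\le1$ are immaterial. By Farkas' lemma, we can compute a probability distribution $y$ on $U$ and numbers $\pi_\ell\ge0$ for $\ell>h$ such that every ball of level $\ell>h$ has mass at most $\pi_\ell$, and $(1+\varepsilon)\sum_{\ell>h}k_\ell\pi_\ell<1$.

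So the balls of $\mathrm{OPT}$ on levels after $h$ cover mass at most $\frac1{1+\varepsilon}\le1-\frac\varepsilon2$. All other points of $U$ lie in alive balls. □

For $\ell\le h$, set $w_\ell:=2^{\ell-h-1}$ and $\theta_\ell:=\varepsilon w_\ell/2$. Then $\sum_\ell w_\ell<1$. Because the instance is compressed,
$$\sum_{\ell\le h}(h+1-\ell)k_\ell=\sum_{\ell\le h}k_{\le\ell}=O_\varepsilon(k_{\le h}),\qquad\text{and thus}\qquad\prod_{\ell\le h}\theta_\ell^{-k_\ell}=2^{O_\varepsilon(k_{\le h})}.\tag{5}$$

## 4.1 Randomized guessing with dilation 2

Start with $A=\emptyset$. While $A$ is not $2$-good, draw a point $u$ from the distribution $y$ of Lemma 4.1, independently draw a level $\ell$ with probability $w_\ell$, and add $(u,\ell)$ to $A$. Abort if no level is drawn or if a budget is exceeded.

A step is *lucky* if $u$ lies in an alive ball of level $\ell$. This ball is contained in the $2$-dilation of $(u,\ell)$, so it stops being alive. If all steps are lucky, then no budget is exceeded and we end with a $2$-good set.

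Let $P$ be the product of $\theta_{\ell(b)}$ over the currently alive balls $b$, where $\ell(b)$ is the level of $b$. We show, by induction on the number of alive balls, that after lucky steps only, all remaining steps are lucky with probability at least $P$. This is clear if $A$ is $2$-good.

Otherwise, for each $u\in U$ in the union of the alive balls, fix an alive ball $b_u$ containing $u$. We draw $(u,\ell(b_u))$ with probability $y_uw_{\ell(b_u)}$. Afterwards, the product is at least $P/\theta_{\ell(b_u)}$. By induction and Lemma 4.1, the probability in question is at least
$$\sum_uy_u\,w_{\ell(b_u)}\frac P{\theta_{\ell(b_u)}}=\frac{2P}\varepsilon\sum_uy_u\ge P .$$
By (5), it suffices to repeat the procedure $2^{O_\varepsilon(k_{\le h})}$ times. This proves the first part of Theorem 2.3.

## 4.2 Deterministic guessing with dilation 3

We explore a search tree whose nodes consist of a set $A$ and *remaining budgets* $q_1,\dots,q_h\ge0$ with $|A_\ell|+q_\ell\le k_\ell$. At the root, $A=\emptyset$ and $q_\ell=k_\ell$. We stop as soon as $A$ is $3$-good.

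At any other node, we compute the distribution $y$ of Lemma 4.1. For each $\ell\le h$, we build a maximal sequence $c_1,c_2,\dots$ of pairwise disjoint level-$\ell$ balls greedily. That is, $c_j$ has maximum mass among the level-$\ell$ balls that intersect $U$ and are disjoint from $c_1,\dots,c_{j-1}$.

There is one child for each level $\ell\le h$, each $m\in[q_\ell]$, and each set $S$ of at most $m$ balls among the first $\lfloor m/\theta_\ell\rfloor$ balls of the sequence for $\ell$. It is obtained by adding $S$ to $A$ and decreasing $q_\ell$ by $m$.

**Lemma 4.2.** *The search finds a $3$-good set.*

*Proof.* Call a node *consistent* if, for each $\ell$, at most $q_\ell$ balls of level $\ell$ are alive. The root is consistent and the tree is finite. So it suffices to show that a consistent node whose set is not $3$-good has a consistent child.

By Lemma 4.1, there is a level $\ell$ whose alive balls have masses summing to at least $\theta_\ell$. Consider the sequence for this level. Assign each alive ball of level $\ell$ to the first $c_j$ that it intersects, and let $n_j$ be the number of balls assigned to $c_j$. By the greedy choice, each of them has mass at most $y(c_j)$. As the $c_j$ are disjoint,
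$$\sum_jn_j\,y(c_j)\ge\theta_\ell\ge\theta_\ell\sum_jy(c_j).$$
The masses $y(c_j)$ are nonincreasing and not all zero. Summation by parts therefore shows that some partial sum of the numbers $n_j-\theta_\ell$ is nonnegative. In other words, $m:=n_1+\dots+n_J\ge\theta_\ell J$ for some $J\ge1$.

Let $S:=\{c_j:j\le J,\ n_j>0\}$. Consistency gives $m\le q_\ell$, so $(\ell,m,S)$ defines a child. The set $S$ $3$-covers the $m$ alive balls assigned to it. Hence, this child is consistent. □

**Lemma 4.3.** *The search tree has $2^{O_\varepsilon(k_{\le h})}$ nodes.*

*Proof.* For given $\ell$ and $m$, there are at most $(e/\theta_\ell)^m$ choices of $S$. Let $Q:=\prod_\ell\big(\frac{4e}{\theta_\ell w_\ell}\big)^{q_\ell}$. We show by induction that the subtree of a node has at most $2Q$ nodes. Indeed, its size is at most
$$1+2Q\sum_{\ell\le h}\sum_{m\ge1}\Big(\frac{w_\ell}4\Big)^m\le1+\frac23Q\le2Q .$$
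At the root, $Q=2^{O_\varepsilon(k_{\le h})}$ by (5), because $w_\ell\ge\theta_\ell$. □

The two lemmas prove the second part of Theorem 2.3.

# 5 Hardness of approximation (Theorems 1.3 and 1.4)

We reduce from a vertex cover problem with one budget per vertex class. An instance of $\mathrm{PVC}(t,\alpha')$ consists of an integer $b\ge1$ and a hypergraph with vertex classes $X_1,\dots,X_t$, in which each edge has at most one vertex per class. The task is to distinguish the following cases.

- **Yes:** Some vertex cover has at most $b$ vertices in each class.
- **No:** Every vertex cover has more than $\alpha'b$ vertices in some class.

It is natural to turn edges into points, and the vertices of $X_i$ into centers of level $i$. The radii then have to be close to each other, as otherwise a dilated large ball swallows all small balls that intersect it. But with close radii, a dilated small ball can take the place of a large one.

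We prevent this by replacing each large center with a hard covering instance. These instances come from the following theorem of Dinur, Guruswami, Khot, and Regev, where $\tau(H)$ denotes the size of a minimum vertex cover of $H$.

**Theorem 5.1** ([8])**.** *For every integer $m\ge3$ and every $\eta>0$, given a hypergraph $H$ with edges of size at most $m$ and an integer $g\ge1$, it is NP-hard to distinguish $\tau(H)\le g$ from $\tau(H)>(m-1-\eta)g$.*

We need the gap to be almost $m$. In our construction, a dilated ball centered at an edge of $H$ does the work of at most $m$ vertices of $H$. It will therefore gain almost nothing over an optimal ball.

## 5.1 The reduction

**Lemma 5.2.** *Let $t\ge2$, $0<\alpha<\alpha'$, and $\beta^t<2^{t-2}(\beta+4)$. If $\mathrm{PVC}(t,\alpha')$ is NP-hard, then $(\alpha,\beta)$ is hard.*

*Proof.* We may assume that $\beta\ge2$. The condition on $\beta$ says that $\beta\rho^{t-1}<\rho+2$ holds for $\rho=\beta/2$. Fix a rational $\rho>\beta/2$ for which it still holds. We use the radii $r_i:=\rho^{t-i}$ for $i\in[t]$, and $r_{t+1}:=0$. They satisfy
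$$\beta r_1<\rho+2\qquad\text{and}\qquad\beta r_i<2r_{i-1}\quad\text{for }2\le i\le t.\tag{6}$$

Choose $\eta>0$ with $(1+\eta)^2\alpha\le\alpha'$. Then choose integers $M\ge2$ and $m\ge3$ with
$$\frac M{M-1}\le1+\eta\qquad\text{and}\qquad\frac{m+M^t}{m-2}\le1+\eta .$$

From one and the same 3-SAT formula, we compute an instance of $\mathrm{PVC}(t,\alpha')$ and a pair $(H,g)$ as in Theorem 5.1. If the formula is satisfiable, we get a Yes instance and $\tau(H)\le g$. Otherwise, we get a No instance and $\tau(H)>(m-2)g$.

**Construction.** Each vertex $v\in X_i$ gets its own hypergraph $H_v$.

- For $i<t$, it consists of $M^i$ disjoint copies of $H$.
- For $i=t$, it has $gM^t$ vertices, each of which forms an edge by itself.

We call the vertices of $H_v$ *sites* of *class* $i$. Set $k_i:=bgM^i$ for $i\in[t]$, and let $k_{t+1}$ be the number of sites. By the choice of $M$, we have $k_{\le i}\le(1+\eta)k_i$ for $i\in[t]$.

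A *type* consists of an edge $e$ of the PVC instance together with one edge $f_v$ of $H_v$ for each $v\in e$. Its sites are those in $\bigcup_{v\in e}f_v$. Thus a type has at most $m$ sites of each class, and at most one of class $t$.

For each type, we create $\lfloor\alpha k_{\le t+1}\rfloor+1$ *clients*. We join each client to all sites of its type, by a link of length $r_i$ for a site of class $i$. The metric space consists of all sites and clients, with the shortest-path distance truncated at $3r_1$. It has polynomial size because $t$, $M$, and $m$ are constants.

**Completeness.** Suppose that the formula is satisfiable, and take a vertex cover of the PVC instance with at most $b$ vertices per class. For each $v\in X_i$ in this cover, open balls of level $i$ at a vertex cover of $H_v$ of size at most $gM^i$. This respects the budgets and covers all clients. The balls of level $t+1$ cover the sites.

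**Soundness.** Suppose that the formula is unsatisfiable, but that some set $C$ is $(\alpha,\beta)$-feasible in the smooth sense. Each ball of $C$ of level $i\le t$ *marks* some sites.

- If it is centered at a site, it marks this site.
- If it is centered at a client, it marks those sites of the client's type that have class at least $i$.

We claim that every type has a marked site. Since $|C|\le\alpha k_{\le t+1}$, some client $u$ of the type is not a center. So $u$ is joined to the center of a ball of some level $i\le t$ by a path of length at most $\beta r_i$. (The truncation plays no role, because $\beta r_1<\rho+2<3r_1$.)

This path alternates between sites and clients. Suppose that it contains more than one site, and consider two consecutive ones. They belong to a common type, so they are not both of class $t$. The path uses at least one link at each of them, and two links at the one closer to $u$. All links have length at least $1$, and one of these three has length at least $\rho$. So the path has length at least $\rho+2$, contradicting (6).

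Hence, the path contains exactly one site, say of class $j$, and this site belongs to the type of $u$. If it is the center, then it is marked. Otherwise, the center is a client joined to it, and $2r_j\le\beta r_i$. By (6), this forces $j\ge i$, so the site is marked as well. This proves the claim.

Let $Y$ be the set of vertices $v$ for which the marked sites contain a vertex cover of $H_v$. Then $Y$ is a vertex cover of the PVC instance. Indeed, if an edge $e$ avoided $Y$, we could choose an edge $f_v$ without marked sites for each $v\in e$. This would give a type without marked sites.

It remains to count. Each ball marks at most one site of class $t$, and each vertex of $Y\cap X_t$ needs $gM^t$ of them. Therefore,
$$|Y\cap X_t|\le\frac{\alpha k_{\le t}}{gM^t}\le(1+\eta)\alpha b\le\alpha'b .$$
Now let $j<t$. Balls centered at sites mark at most $\alpha k_{\le t}$ sites. Balls centered at clients mark at most $m\alpha k_{\le j}$ sites of class $j$. Each vertex of $Y\cap X_j$ needs at least $(m-2)gM^j$ marked sites. Hence,
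$$|Y\cap X_j|\le\frac{(1+\eta)\alpha\,bg\,(mM^j+M^t)}{(m-2)gM^j}\le(1+\eta)^2\alpha b\le\alpha'b .$$
This contradicts that the PVC instance is a No instance. □

## 5.2 Unconditional hardness

To make a hypergraph partite, we take several copies of its vertex set. Hardness of vertex cover in partite hypergraphs, with a factor linear in the number of classes, was shown by Guruswami and Saket [9]. We give a direct argument because we need a budget for each class.

*Proof of Theorem 1.3.* Let $m:=\lfloor2\alpha\rfloor+2$ and $t:=2(m-1)\le6\alpha$. Fix $\alpha'$ with $\alpha<\alpha'<\frac{m-1}2$. By Theorem 5.1, it is NP-hard to distinguish $\tau(H)\le g$ from $\tau(H)>2\alpha'g$ for hypergraphs $H$ with edges of size at most $m$.

Let $X_1,\dots,X_t$ be copies of the vertex set of $H$, and let $b:=g$. For each edge of $H$ and each way of placing its vertices in distinct classes, we create an edge. If $\tau(H)\le g$, then taking a minimum vertex cover of $H$ in every class shows that this is a Yes instance.

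Conversely, let $Y$ be a vertex cover with at most $\alpha'g$ vertices per class. Let $Y'$ be the set of vertices of $H$ with at least $m-1$ copies in $Y$. Every other vertex has at least $m$ copies outside $Y$. So an edge of $H$ avoiding $Y'$ could be placed in distinct classes while avoiding $Y$, which is impossible. Thus $\tau(H)\le|Y'|\le t\alpha'g/(m-1)=2\alpha'g$.

This shows that $\mathrm{PVC}(t,\alpha')$ is NP-hard. For $\beta=2+\frac1{8\alpha}$, we have
$$(\beta/2)^t\le e^{3/8}<\frac32\le\frac{\beta+4}4 .$$
So Lemma 5.2 gives the first statement.

For the second statement, we use that, for some $\varepsilon_1>0$, it is NP-hard to distinguish $\tau(G)\le g$ from $\tau(G)>(1+\varepsilon_1)g$ for graphs $G$ of maximum degree three [7]. Removing a component $K_4$ and decreasing $g$ by $3$ preserves this gap. So, by Brooks' theorem, we may assume that a proper $3$-coloring of $G$ is given.

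Take three disjoint copies of $G$ with cyclically shifted colors. Let $X_1,X_2,X_3$ be the color classes, and let $b:=g$. Using the same vertex cover in all three copies puts $\tau(G)$ vertices in each class. Conversely, every vertex cover has at least $\tau(G)$ vertices in some class. Hence, $\mathrm{PVC}(3,1+\varepsilon_1)$ is NP-hard. As $2.33^3<2(2.33+4)$, Lemma 5.2 applies with $\varepsilon_0:=\varepsilon_1/2$. □

## 5.3 Hardness from small-set expansion

We use SSEH only through the following result of Manurangsi on hypergraph bisection.

**Theorem 5.3** ([13])**.** *Assume SSEH. For every $\delta>0$, given a hypergraph $(W,E)$, it is NP-hard to distinguish the following cases.*

- *There is a bisection $(W_0,W_1)$ of $W$ such that each side contains at least $(\frac12-\delta)|E|$ edges.*
- *Every set of at most $|W|/2$ vertices contains at most $\delta|E|$ edges.*

*Proof of Theorem 1.4.* By Lemma 5.2, it suffices to show that $\mathrm{PVC}(t,\alpha')$ is NP-hard for each $\alpha'<t$. Choose first a large integer $s$ and then a small $\delta>0$ such that
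$$\kappa:=2s\delta+\Big(\frac1t+2^{-s}\Big)(1+2\delta)^s\qquad\text{satisfies}\qquad\alpha'\kappa<1-ts\delta .$$

Let $(W,E)$ be an instance from Theorem 5.3, where we may assume that $|E|\ge t$. Call two tuples in $E^s$ *adjacent* if their entries intersect in each coordinate. Let $X_1,\dots,X_t$ be copies of $E^s$, and let $b:=\lfloor\kappa|E|^s\rfloor$. The edges are the tuples $(v_1,\dots,v_t)\in X_1\times\dots\times X_t$ in which $v_1,\dots,v_{t-1}$ are all adjacent to $v_t$.

Consider the first case of Theorem 5.3. Call a tuple in $E^s$ *pure* if each of its entries lies within $W_0$ or within $W_1$. All but a $2s\delta$-fraction of the tuples are pure. A pure tuple has a *signature* in $\{0,1\}^s$ that records the sides of its entries. Adjacent pure tuples have the same signature, and each signature occurs in at most a $(\frac12+\delta)^s$-fraction of the tuples.

Split the signatures into $t$ groups of size at most $2^s/t+1$. From $X_i$, take all impure tuples and all tuples whose signature is in group $i$. This is a vertex cover with at most $b$ vertices per class.

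Now consider the second case. We claim that any two subsets of $E^s$ of density more than $s\delta$ contain an adjacent pair, with one tuple from each. For $s=1$, the edges of either subset cover more than half of $W$, which proves the claim. For $s>1$, consider for each subset the first coordinates whose fiber has density more than $(s-1)\delta$. They form a subset of $E$ of density more than $\delta$. So we can pick two such first coordinates that intersect, one for each subset, and apply induction to their fibers.

Suppose that a vertex cover misses a set $U_i\subseteq X_i$ of density more than $ts\delta$ in each class. By the claim, for each $i<t$, the tuples adjacent to no tuple of $U_i$ have density at most $s\delta$. So some tuple of $U_t$ has an adjacent tuple in each of $U_1,\dots,U_{t-1}$. This gives an uncovered edge, a contradiction. Hence, every vertex cover has at least $(1-ts\delta)|E|^s>\alpha'b$ vertices in some class. □

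# 6 Compression (Lemma 2.1)

*Proof of Lemma 2.1.* Let $K:=\min\{n,\lfloor k_{\le L}\rfloor\}$, which is positive because the instance is feasible. For $j\in[K]$, let $\lambda(j)$ be the smallest level $\ell$ with $k_{\le\ell}\ge j$. Define $j_1:=1$ and $j_{i+1}:=\lfloor(1+\varepsilon)j_i\rfloor+1$.

The new instance has one level for each $i$ with $j_i\le K$. Its radius is $r'_i:=r_{\lambda(j_i)}$, and its budget is $k'_i:=j_{i+1}-j_i$. Then $k'_{\le i}=\lfloor(1+\varepsilon)j_i\rfloor\le2n$ and
$$k'_{\le i+1}=\lfloor(1+\varepsilon)(k'_{\le i}+1)\rfloor\ge(1+\varepsilon)k'_{\le i}.$$
So the new instance is $\varepsilon$-compressed.

An inclusion-wise minimal $(1,1)$-feasible solution of the original instance has at most $K$ balls. Sort them by level. The $j$-th ball has level at least $\lambda(j)$. If $j_i\le j<j_{i+1}$, its radius is therefore at most $r'_i$, and we assign it to the new level $i$. This gives the set $\mathrm{OPT}$.

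Conversely, given an $(\alpha,\beta)$-feasible solution of the new instance, replace each ball $(v,i)$ by $(v,\lambda(j_i))$. This changes no radius. The balls that end up on the first $\ell$ levels come from the new levels $i$ with $j_i\le k_{\le\ell}$. If $i$ is the last such level, then their number is at most $\alpha k'_{\le i}\le(1+\varepsilon)\alpha k_{\le\ell}$. □
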